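\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vocab}[1]{\textit{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\SYT}{SYT}
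\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}

\begin{document}

\title[Cyclic Descents]{Cyclic Descents for General Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cyclic descent map extends the descent sets of standard Young tableaux by one position, so that their distribution becomes invariant under rotation. Adin, Reiner, and Roichman deduced from the positivity of Gromov--Witten invariants that such a map exists for every skew shape except the connected ribbons, and Huang constructed one.

We extend this theory to every root system and lift it from enumeration to linear algebra. We show that a module for an affine Hecke algebra has a basis with cyclic descent sets exactly when its cohomology vanishes. For parameters greater than $1$, in rank $r$, this holds for all but $2^r$ irreducible modules; in type $A$ the exceptions are the connected ribbons. For a Weyl group, it holds for every irreducible representation except the exterior powers of the reflection representation. We construct the cyclic descent sets by one linear-algebraic rule in all types, and by an explicit rule on bitableaux for the Weyl groups of types $B$, $C$, and $D$.
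\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Phi$ be an irreducible crystallographic root system of rank $r$, with Weyl group $W$ and simple roots $\alpha_i$ indexed by $I=\{1,\ldots,r\}$. Let $\alpha_0$ be the negative of the highest root, and put $\tI=I\cup\{0\}$. The \vocab{descent set} of $w\in W$ and its \vocab{cyclic descent set} are
\begin{equation}\label{eq:cellini}
\Des(w)=\{i\in I: w\alpha_i<0\},\qquad \cDes(w)=\{i\in \tI: w\alpha_i<0\}.
\end{equation}
The second notion is due to Cellini \cite{Cel}; see also \cite{DPS}. For the symmetric group $\cS_n$ one identifies the index $0$ with $n$, and then $n\in\cDes(w)$ means that $w(n)>w(1)$.

In type $A$ there is a parallel theory for tableaux. Let $\lambda/\mu$ be a skew shape with $n$ cells. A standard tableau $T\in\SYT(\lambda/\mu)$ has a descent at $i$ if $i+1$ lies in a lower row than $i$. Rhoades \cite{Rho} found cyclic descent sets for rectangular shapes, and further shapes were treated in \cite{AER}. The general answer is as follows.

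\begin{thm}\cite[Theorem 1.1]{ARR}\label{thm:arr}
The following exist if and only if $\lambda/\mu$ is not a connected ribbon: a function $\cDes:\SYT(\lambda/\mu)\to 2^{[n]}$ and a permutation $\phi$ of $\SYT(\lambda/\mu)$ such that, for all $T$,
\[
\cDes(T)\cap[n-1]=\Des(T),\qquad \cDes(\phi T)=\cDes(T)+1 \bmod n,
\]
and $\cDes(T)$ is neither $\emptyset$ nor $[n]$.
\end{thm}

Adin, Reiner, and Roichman proved this by identifying the required fiber sizes with Gromov--Witten invariants of Grassmannians. Huang \cite{Hua} then constructed $\cDes$ and $\phi$ by modifying promotion. Table~\ref{table:literature} lists the main earlier results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|c|}
\hline
Objects & Type & Result & Reference\\
\hline
Elements of $W$ & any & construction & \cite{Cel}\\
Rectangular tableaux & $A$ & construction, with a basis & \cite{Rho}\\
Skew tableaux & $A$ & existence & \cite{ARR}\\
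Skew tableaux & $A$ & construction & \cite{Hua}\\
Conjugacy classes & $A$ & existence & \cite{AHR}\\
\hline
\end{tabular}
\medskip
\caption{Earlier work on cyclic descents.}\label{table:literature}
\end{table}

Both proofs of Theorem~\ref{thm:arr} are confined to type $A$, although \eqref{eq:cellini} is not. Moreover, ordinary descents have an algebraic meaning: they record which Kazhdan--Lusztig basis vectors are eigenvectors of which simple reflections \cite{KL}. Rhoades's cyclic descents have the same meaning, but neither proof supplies one for general shapes.

\begin{prob}\label{prob:main}
What algebraic structure do cyclic descents describe? For a general root system, when do they exist, and how can they be constructed?
\end{prob}

To answer these questions we replace shapes by modules. Let $Q$ be the coroot lattice, let $\hh=Q\otimes\CC$ be the reflection representation, and let $\tW=Q\rtimes W$ be the affine Weyl group, with Coxeter generators $s_i$ for $i\in\tI$. Fix real numbers $q_i>0$, with $q_i=q_j$ when $s_i$ and $s_j$ are conjugate in $\tW$. The \vocab{affine Hecke algebra} $H$ is the $\CC$-algebra with generators $g_i$ for $i\in \tI$, subject to the braid relations of $\tW$ and to $(g_i-q_i)(g_i+1)=0$. Its \vocab{trivial module} $\one$ is given by $g_i\mapsto q_i$. If all $q_i=1$, then $H=\CC\tW$, and every representation of $W$ is an $H$-module on which $Q$ acts trivially.

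The letter $V$ always denotes a finite-dimensional $H$-module. For $i\in\tI$ and $J\subseteq\tI$, put
\[
V^i=\{v\in V: g_iv=q_iv\},\qquad V^J=\bigcap_{i\in J}V^i,\qquad V^\emptyset=V.
\]
A \vocab{descent basis} of $V$ is a basis $B$, with a function $\Des:B\to2^I$, such that $V^i$ is spanned by $\{b: i\notin\Des(b)\}$ for each $i\in I$. Every module has one (Proposition~\ref{prop:finite}).

\begin{defn}\label{defn:main}
A \vocab{cyclic descent map} for $V$ is a function $\cDes:B\to 2^{\tI}$ on a finite set $B$ with the following properties.
\begin{itemize}
\item (Extension) For every $J\subsetneq\tI$, exactly $\dim V^J$ elements $b\in B$ satisfy $\cDes(b)\cap J=\emptyset$.
\item (Non-Escher) $\emptyset\subsetneq\cDes(b)\subsetneq\tI$ for all $b\in B$.
\end{itemize}
We call $B$ a \vocab{cyclic descent basis} if, in addition, $B$ is a basis of $V$ and $V^i$ is spanned by $\{b: i\notin\cDes(b)\}$ for each $i\in\tI$.
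\end{defn}

The extension property says that deleting any one index $i$ leaves the ordinary descent sets of $V$ for the finite Coxeter system $\tI\setminus\{i\}$. It implies equivariance (Lemma~\ref{lem:fibers}). Cellini's function is a cyclic descent map for the regular representation of $W$. For the module attached to a skew shape, cyclic descent maps are the functions of Theorem~\ref{thm:arr}, as we check in Section~\ref{sec:special}.

\begin{ex}
In the Specht module of shape $(2,2)$, the spaces $V^1=V^3$ and $V^0=V^2$ are two distinct lines. They give a cyclic descent basis, with sets $\{0,2\}$ and $\{1,3\}$. In the Specht module of shape $(2,1)$, the spaces $V^0,V^1,V^2$ are three distinct lines in a plane, so there is no cyclic descent basis.
\end{ex}

When all $q_i>1$, a \vocab{connected ribbon module} is an irreducible module on which the center of $H$ acts as it does on $\one$. There are $2^r$ of these (Proposition~\ref{prop:ribbons}). We can now state the main theorem.

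\begin{thm}\label{thm:main}
Let $V$ be an irreducible $H$-module.
\begin{enumerate}[label=(\alph*)]
\item If all $q_i>1$, then $V$ has a cyclic descent basis unless it is a connected ribbon module.
\item If all $q_i=1$, then $V$ has a cyclic descent basis unless it is one of the exterior powers $\Lambda^0\hh,\ldots,\Lambda^r\hh$.
\end{enumerate}
In both cases, the excluded modules do not even have a cyclic descent map.
\end{thm}

In type $A$, part (a) strengthens Theorem~\ref{thm:arr} in two ways. It produces bases, and it applies to all irreducible modules, of which the skew shapes form a special family. Theorem~\ref{thm:main} follows from a criterion that holds for all modules and all positive parameters, and that comes with a construction.

\begin{thm}\label{thm:criterion}
A module $V$ has a cyclic descent basis if and only if $\Ext_H^k(\one,V)=0$ for all $k\ge0$.

In that case, let $B$ be any descent basis, totally ordered so that $\Des(b')\subsetneq\Des(b)$ implies $b'<b$. Let $\cDes(b)\cap I=\Des(b)$, and let $0\in\cDes(b)$ if and only if
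\[
(g_0-q_0)b\notin\operatorname{span}\{(g_0-q_0)b' : b'<b\}.
\]
Then $\cDes$ is a cyclic descent map, and a unitriangular change of basis turns $B$ into a cyclic descent basis with these sets.
\end{thm}

This rule requires Gaussian elimination in $V$. For the classical Weyl groups we also give a rule that inspects only one tableau, as Huang's does in type $A$.

\begin{thm}\label{thm:classical}
Let $\Phi$ have type $B$, $C$, or $D$, and let $V$ be an irreducible representation of $W$ that is not an exterior power of $\hh$. Then the rule of Section~\ref{sec:classical} is a cyclic descent map for $V$, defined on the standard bitableaux that index a basis of $V$.
\end{thm}

The idea behind Theorem~\ref{thm:criterion} is the following. Any $r$ of the $r+1$ subspaces $V^i$ come from a finite Hecke algebra, so they are coordinate subspaces in a common basis. The only obstruction to finding one basis for all $r+1$ of them is then the homology of a single complex. That complex is modeled on the faces of an alcove, and it computes $\Ext_H^*(\one,V)$. These groups vanish as soon as a central element distinguishes $V$ from $\one$. On a skew shape the center sees the contents of the cells, and the connected ribbons are the shapes whose contents are those of a single row. This explains their role in Theorem~\ref{thm:arr}.

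Several ingredients are known. The finite case goes back to Solomon \cite{Sol}. The passage from exact complexes to common bases is standard in the theory of Koszul algebras \cite[Chapter 1, Section 7]{PP}. The resolution we use is the Hecke analogue of the Coxeter complex \cite{Deo,OS}. For $p$-adic groups, the irreducible representations with cohomology were found by Casselman \cite{Cas}; see \cite[Chapter X]{BW}. For unitary representations of groups acting on thick buildings, decompositions of the kind we construct were obtained from estimates of angles, and were used to prove vanishing theorems \cite{DJ,GO}. We argue in the opposite direction, and need neither unitarity nor thickness. Finally, \cite[Section 7]{ARR} relates the type $A$ fiber sizes to the homology of the Steinberg torus.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:complex} studies the complexes just mentioned. We give examples in Section~\ref{sec:discussion}. Theorems~\ref{thm:main} and \ref{thm:criterion} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:classical} in Section~\ref{sec:classical}. In Section~\ref{sec:special} we recover and extend earlier results, and in Section~\ref{sec:conclusion} we list some questions that remain.

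\section{Preliminaries}\label{sec:prelim}

\subsection{Parabolic Subalgebras}

The algebra $H$ has the standard basis $\{g_w: w\in\tW\}$. For $J\subseteq\tI$, let $W_J$ and $H_J$ be generated by the $s_j$ and the $g_j$ with $j\in J$. Then $H$ is a free right $H_J$-module on the elements $g_w$ with $w$ shortest in $wW_J$. If $J\ne\tI$, then $W_J$ is finite, and $H_J$ is semisimple because the parameters are positive. In that case $\dim V^J$ is the trace on $V$ of an idempotent of $H_J$.

\subsection{Weights}

The Bernstein presentation \cite[Section 3]{Lus} provides a commutative subalgebra $\cA\cong\CC[Q]$ of $H$ such that multiplication $H_I\otimes\cA\to H$ is bijective. The \vocab{weights} of $V$ are the generalized eigenvalues of $\cA$, viewed as homomorphisms $Q\to\CC^\times$. A weight is \vocab{positive} if its values are positive reals. Let $\tau$ be the weight of $\one$. We use the following standard facts; see \cite{Kat,Lus}, or \cite{Ram1} for an exposition with equal parameters.

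\begin{enumerate}[label=(W\arabic*)]
\item The center of $H$ is $\cA^W$.
\item We have $\tau(\alpha_i^\vee)=q_i$ for $i\in I$, except that $\tau(\alpha_i^\vee)=\sqrt{q_0q_i}$ for the long simple root in type $C_r$, $r\geq 1$. In particular, $\tau(\alpha_i^\vee)$ depends only on the length of $\alpha_i$.
\item Let $J\subseteq I$, and let $\nu:Q\to\CC^\times$ agree with $\tau$ on $\alpha_j^\vee$ for all $j\in J$. Then $H_J\cA$ is a subalgebra, and it has a one-dimensional module of weight $\nu$ on which $g_j$ acts by $q_j$. The induced $H$-module $M_J(\nu)$ has the weights $w\nu$, counted with multiplicity, where $w\in W$ and $\Des(w)\cap J=\emptyset$.
\item Let $\nu$ be positive, let $i\in I$, and suppose $\nu(\alpha_i^\vee)\notin\{1,\tau(\alpha_i^\vee)^{\pm1}\}$. Then $\nu$ and $s_i\nu$ have the same multiplicity in every module.
\end{enumerate}

\subsection{Fiber Sizes and Equivariance}

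Define the \vocab{Euler characteristic} of $V$ by
\[
\chi(V)=\sum_{J\subsetneq\tI}(-1)^{r-|J|}\dim V^J .
\]
It is additive in short exact sequences.

\begin{lem}\label{lem:fibers}
Suppose $\cDes:B\to2^{\tI}$ has the extension property for $V$ and never takes the value $\emptyset$. Then
\begin{equation}\label{eq:fibers}
|\cDes^{-1}(D)|=\sum_{\emptyset\neq E\subseteq D}(-1)^{|D\setminus E|}\dim V^{\tI\setminus E}.
\end{equation}
The function is non-Escher if and only if $\chi(V)=0$. Moreover, if a group $\Omega$ permutes $\tI$ and preserves the numbers $\dim V^J$, then $\Omega$ acts on $B$ so that $\cDes(\omega b)=\omega\cDes(b)$.
\end{lem}

\begin{proof}
The number of $b$ with $\cDes(b)\subseteq E$ is $\dim V^{\tI\setminus E}$ if $E\neq\emptyset$, and is $0$ if $E=\emptyset$. M\"obius inversion gives \eqref{eq:fibers}. For $D=\tI$ the right side is $(-1)^r\chi(V)$. For the last claim, \eqref{eq:fibers} shows that the fibers over $D$ and $\omega D$ have equal size. Number the elements of each fiber, and let $\omega$ send the $k$th element over $D$ to the $k$th element over $\omega D$.
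\end{proof}

\section{Descent Complexes}\label{sec:complex}

\subsection{Definitions}

\begin{defn}
For disjoint $J,D\subseteq\tI$, the \vocab{descent complex} $C(J,D)$ of $V$ has terms
\[
C_p(J,D)=\bigoplus_{E\subseteq D,\ |E|=p}V^{J\cup E}.
\]
Its differential is the sum of the inclusions $V^{J\cup E}\subseteq V^{J\cup E\setminus\{e\}}$ for $e\in E$, with the signs $(-1)^{|\{e'\in E:\,e'<e\}|}$. We write $\HH_p(J,D)$ for its homology, and call it \vocab{acyclic} if $\HH_p(J,D)=0$ for all $p>0$.
\end{defn}

Note that $\HH_0(J,D)=V^J/\sum_{i\in D}V^{J\cup\{i\}}$.

\begin{defn}
For $K\subseteq\tI$, a basis of $V$ is \vocab{$K$-adapted} if it contains a basis of $V^i$ for each $i\in K$.
\end{defn}

\subsection{Properties of Descent Complexes}

We need four properties, which we list before proving them.

\begin{prop}\label{prop:adapted}
The module $V$ has a $K$-adapted basis if and only if $C(J,K\setminus J)$ is acyclic for all $J\subseteq K$. In any $K$-adapted basis, exactly $\dim\HH_0(J,K\setminus J)$ vectors $b$ satisfy $\{i\in K: b\in V^i\}=J$.
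\end{prop}

\begin{prop}\label{prop:finite}
If $K\neq\tI$, then every module has a $K$-adapted basis.
\end{prop}

\begin{prop}\label{prop:propagate}
If $C(\emptyset,\tI)$ is acyclic, then $C(J,\tI\setminus J)$ is acyclic for all $J\subseteq\tI$.
\end{prop}

\begin{prop}\label{prop:ext}
We have $\HH_p(\emptyset,\tI)\cong\Ext_H^{r-p}(\one,V)$ for $0\le p<r$, and $\HH_p(\emptyset,\tI)=0$ for $p\ge r$. Furthermore, $\Ext^0_H(\one,V)=V^{\tI}$, the groups $\Ext_H^k(\one,V)$ vanish for $k>r$, and
\[
\chi(V)=\sum_k(-1)^k\dim\Ext_H^k(\one,V).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:adapted}]
Let $B$ be $K$-adapted, and put $A(b)=\{i\in K: b\in V^i\}$. For $J\subseteq K$, the space $V^J$ is spanned by the $b$ with $J\subseteq A(b)$. So $C(J,K\setminus J)$ is the direct sum, over these $b$, of the augmented chain complex of the simplex with vertex set $A(b)\setminus J$. Such a summand is exact unless $A(b)=J$, in which case it is one copy of $\CC$ in degree $0$. This proves acyclicity and the count.

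Conversely, suppose that all the complexes are acyclic. For each $J\subseteq K$, choose a complement $N_J$ of $\sum_{i\in K\setminus J}V^{J\cup\{i\}}$ in $V^J$. By downward induction on $J$,
\begin{equation}\label{eq:new}
V^J=\sum_{J\subseteq J'\subseteq K}N_{J'}.
\end{equation}
Acyclicity gives $\dim N_J=\sum_{J\subseteq J'\subseteq K}(-1)^{|J'\setminus J|}\dim V^{J'}$. By M\"obius inversion, $\dim V^J=\sum_{J\subseteq J'\subseteq K}\dim N_{J'}$. Hence the sums \eqref{eq:new} are direct, and a union of bases of the spaces $N_J$ is a $K$-adapted basis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
The complexes $C(J,K\setminus J)$ and Proposition~\ref{prop:adapted} make sense for any finite-dimensional $H_K$-module, and the complexes respect direct sums. Since $H_K$ is semisimple, it suffices to find a $K$-adapted basis of the left regular module $H_K$.

For $w\in W_K$, let $L(w)=\{i\in K:\ell(s_iw)>\ell(w)\}$. Then $w$ is shortest in $W_{L(w)}w$, so
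\[
b_w=\Big(\sum_{y\in W_{L(w)}}g_y\Big)g_w
\]
equals $g_w$ plus terms of greater length. Thus the $b_w$ form a basis. If $i\in L(w)$, then $g_ib_w=q_ib_w$. For fixed $i$ there are $|W_K|/2$ such $w$, and this is the dimension of the eigenspace $(1+g_i)H_K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:propagate}]
We use induction on $|J|$. Suppose $C(J,D)$ is acyclic, where $D=\tI\setminus J$, and let $i\in D$. The summands with $i\notin E$ form the subcomplex $C(J,D\setminus\{i\})$. The quotient is isomorphic to $C(J\cup\{i\},D\setminus\{i\})$, with degrees raised by one. So there are exact sequences
\[
\HH_{p+1}(J,D)\longrightarrow\HH_p(J\cup\{i\},D\setminus\{i\})\longrightarrow\HH_p(J,D\setminus\{i\}).
\]
Let $p>0$. The left term vanishes by assumption. The right term vanishes by Propositions~\ref{prop:adapted} and \ref{prop:finite} with $K=\tI\setminus\{i\}$. Hence the middle term vanishes.
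\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
For $J\subseteq\tI$, let $P_J=H\otimes_{H_J}\one$. Then $P_{\tI}=\one$, the module $P_J$ is projective for $J\neq\tI$, and $\Hom_H(P_J,V)=V^J$. The natural surjections $P_J\to P_{J\cup\{i\}}$, with the signs used above, form a complex
\begin{equation}\label{eq:resolution}
0\to P_\emptyset\to\bigoplus_{|J|=1}P_J\to\cdots\to\bigoplus_{|J|=r}P_J\to\one\to0 .
\end{equation}
We claim that it is exact.

For $w\in\tW$, let $R(w)=\{i\in\tI:\ell(ws_i)>\ell(w)\}$. This set is nonempty because $\tW$ is infinite. The vectors $g_w\otimes1$ with $J\subseteq R(w)$ form a basis of $P_J$. The map to $P_{J\cup\{i\}}$ sends such a vector to the basis vector $g_w\otimes1$ if $i\in R(w)$, and otherwise to a multiple of a basis vector of smaller length. Filter \eqref{eq:resolution} by length. The associated graded complex is the direct sum, over $w\in\tW$, of the augmented cochain complex of the simplex with vertex set $R(w)$. These are exact, and the claim follows.

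Thus \eqref{eq:resolution} is a projective resolution of $\one$ of length $r$. Applying $\Hom_H(-,V)$ to the whole of \eqref{eq:resolution} gives $C(\emptyset,\tI)$. This complex is exact in degrees $r+1$ and $r$ because $\Hom$ is left exact. The other assertions follow from the definition of $\Ext$.
\end{proof}

\section{Discussion of Theorems~\ref{thm:main} and \ref{thm:criterion}}\label{sec:discussion}

Before proving the theorems, we illustrate them outside type $A$.

\begin{ex}
In type $G_2$, let $\alpha_1$ be long and $\alpha_2$ short. The group $W$ has two irreducible representations of dimension $2$, and both have descent sets $\{1\}$ and $\{2\}$. In $\hh$, the lines $V^0,V^1,V^2$ are distinct and $\chi=-1$, so there is no cyclic descent map. The other representation factors through $\cS_3$, where the commuting reflections $s_0$ and $s_2$ have the same image. It has a cyclic descent basis with sets $\{1\}$ and $\{0,2\}$. So in general type the module carries information that its descent sets do not.
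\end{ex}

\begin{ex}
In type $C_3$, let $V$ have basis $e_1,e_2,e_3$. Let $s_1$ and $s_2$ act as the transpositions $(1\,2)$ and $(2\,3)$. Let $s_0$ fix $e_1$ and negate $e_2,e_3$, and let $s_3$ fix $e_3$ and negate $e_1,e_2$. The vectors
\[
b_1=e_1+e_2+e_3,\qquad b_2=e_3,\qquad b_3=e_2+e_3
\]
form a descent basis with sets $\{3\},\{2\},\{1,3\}$. Their images under $s_0-1$ are $-2b_3,-2b_2,-2b_3$. Theorem~\ref{thm:criterion} therefore assigns them the sets $\{0,3\},\{0,2\},\{1,3\}$. Replacing $b_3$ by $b_3-b_1$ gives a cyclic descent basis.
\end{ex}

\begin{rem}\label{rem:canonical}
Let $V$ be a representation of $W$ with a cyclic descent basis and an invariant inner product. In \eqref{eq:new}, with $K=\tI$, we may take orthogonal complements. Writing $V[D]=N_{\tI\setminus D}$, we obtain a decomposition
\[
V=\bigoplus_{\emptyset\subsetneq D\subsetneq\tI}V[D],\qquad V^i=\bigoplus_{D\not\ni i}V[D],
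\]
which involves no further choices. In type $A$, the long cycle carries $V[D]$ onto $V[D+1]$. This is a linear version of the map $\phi$ in Theorem~\ref{thm:arr}.
\end{rem}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:criterion}}\label{sec:proof}

\subsection{The Criterion and the Construction}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Propositions~\ref{prop:adapted} and \ref{prop:propagate}, an $\tI$-adapted basis exists if and only if $C(\emptyset,\tI)$ is acyclic. By Proposition~\ref{prop:ext}, this means that $\Ext^k_H(\one,V)=0$ for $0<k<r$.

On an $\tI$-adapted basis, the function $\cDes(b)=\{i\in\tI: b\notin V^i\}$ has the extension property. By Propositions~\ref{prop:adapted} and \ref{prop:ext},
\begin{equation}\label{eq:escher}
|\cDes^{-1}(\emptyset)|=\dim\Ext_H^0(\one,V),\qquad |\cDes^{-1}(\tI)|=\dim\Ext_H^r(\one,V).
\end{equation}
This proves the first assertion.

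Now assume that all the $\Ext$ groups vanish, and let $B$ and $\cDes$ be as in the second assertion. Let $b\in B$ and $D=\Des(b)$. If $0\in\cDes(b)$, put $\hat b=b$.

Suppose instead that $0\notin\cDes(b)$. Then some $v\in V^0$ equals $b$ plus a combination of earlier basis vectors. The space $U=\sum_{i\in D}V^i$ is spanned by the $b'$ with $\Des(b')\not\supseteq D$, and $V^{I\setminus D}$ is spanned by the $b'$ with $\Des(b')\subseteq D$. No $b'\le b$ has $\Des(b')\supsetneq D$, so $v\in V^{I\setminus D}+U$. The spaces $V^0$, $V^{I\setminus D}$, and $U$ are spanned by subsets of one $\tI$-adapted basis. Therefore
\[
V^0\cap(V^{I\setminus D}+U)=(V^0\cap V^{I\setminus D})+(V^0\cap U),
\]
and we can choose $\hat b\in V^0\cap V^{I\setminus D}$ with $v-\hat b\in U$. The vectors $\hat b$ and $v$ have the same coefficient at each $b'$ with $\Des(b')=D$. Any other $b'$ occurring in $\hat b$ has $\Des(b')\subsetneq D$, and so precedes $b$. Hence $\hat b$ equals $b$ plus a combination of earlier vectors.

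The vectors $\hat b$ thus form a basis, and $\hat b\in V^i$ whenever $i\notin\cDes(b)$. For each $i$, the number of $b$ with $i\notin\cDes(b)$ is $\dim V^i$. This holds for $i\in I$ because $B$ is a descent basis, and for $i=0$ by the rank--nullity theorem. So these $\hat b$ span $V^i$. The new basis is therefore $\tI$-adapted with the stated sets, and it is non-Escher by \eqref{eq:escher}.
\end{proof}

\subsection{Vanishing of Cohomology}

The next two lemmas are standard.

\begin{lem}\label{lem:center}
If the center of $H$ acts on $V$ by a character different from its character on $\one$, then $\Ext_H^k(\one,V)=0$ for all $k$.
\end{lem}

\begin{proof}
Choose a central element that acts by $0$ on $\one$ and by $1$ on $V$. Its actions on $\Ext_H^k(\one,V)$ through the two arguments coincide.
\end{proof}

\begin{lem}\label{lem:weyl}
If all $q_i=1$ and $V$ is a representation of $W$, then $\Ext_H^k(\one,V)\cong\Hom_W(\Lambda^k\hh,V)$.
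\end{lem}

\begin{proof}
The left side is the group cohomology $\HH^k(\tW,V)$. Since $W$ is finite, this equals $\HH^k(Q,V)^W$. The lattice $Q$ acts trivially on $V$, so $\HH^k(Q,V)=\Hom(\Lambda^k\hh,V)$.
\end{proof}

\subsection{Connected Ribbon Modules}

The classification in the next proposition is well known \cite{Rod,Ram1}. We include its proof because we need the Euler characteristics.

\begin{prop}\label{prop:ribbons}
Suppose all $q_i>1$. The connected ribbon modules can be labeled $R_D$, for $D\subseteq I$, so that the weights of $R_D$ are the $w\tau$ with $\Des(w)=D$, each occurring once. We have $\chi(R_D)=(-1)^{|D|}$.
\end{prop}

\begin{proof}
By (W2), $\tau(\beta^\vee)>1$ for every positive root $\beta$, so the weights $w\tau$ are distinct. By (W1), the connected ribbon modules are the irreducible modules whose weights lie in $W\tau$.

By (W3), the module $M_\emptyset(w\tau)$ has each weight in $W\tau$ exactly once. It is generated by its $w\tau$-weight space, so it has a unique irreducible quotient. By Frobenius reciprocity, this quotient is the only irreducible module having $w\tau$ as a weight. The weights of the connected ribbon modules therefore partition $W$ into parts. We show that these parts are the descent classes.

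Suppose $\Des(w)=\Des(s_iw)$ with $i\in I$. The inversion sets of $w$ and $s_iw$ differ in the single positive root $\beta=\pm w^{-1}\alpha_i$, so $\beta$ is not simple. Then $\beta^\vee$ is a sum of at least two simple coroots. One of them has the same length as $\beta^\vee$, since $\beta$ is conjugate to a simple root in its support. By (W2), $\tau(\beta^\vee)>\tau(\alpha_i^\vee)$. As $(w\tau)(\alpha_i^\vee)=\tau(\beta^\vee)^{\pm1}$, (W4) shows that $w$ and $s_iw$ lie in the same part. A descent class corresponds to the chambers in a convex cone, so it is connected by such steps. Hence each part is a union of descent classes.

On the other hand, the weights of $M_J(\tau)$ show that $\{w:\Des(w)\cap J=\emptyset\}$ is a union of parts for each $J\subseteq I$. These sets separate the descent classes. So the parts are the descent classes, and the composition factors of $M_J(\tau)$ are the $R_D$ with $D\subseteq I\setminus J$, each occurring once.

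Let $J\subsetneq I$. The weights $\nu$ allowed in (W3) form a connected family of positive dimension. For $K\subsetneq\tI$, the integer $\dim M_J(\nu)^K$ is the trace of an idempotent, so it is continuous in $\nu$ and hence constant. Choosing $\nu\notin W\tau$, we get $\chi(M_J(\tau))=\chi(M_J(\nu))=0$ from Lemma~\ref{lem:center} and Proposition~\ref{prop:ext}. Finally, $M_I(\tau)=\one$ and $\chi(\one)=1$. Thus $\sum_{D\subseteq E}\chi(R_D)$ is $1$ for $E=\emptyset$ and $0$ for every other $E\subseteq I$. M\"obius inversion gives $\chi(R_D)=(-1)^{|D|}$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The center of $H$ acts on $V$ by a character. If this differs from its character on $\one$, then $V$ has a cyclic descent basis by Lemma~\ref{lem:center} and Theorem~\ref{thm:criterion}. So assume that the two characters agree.

Case 1: all $q_i>1$.

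Then $V$ is a connected ribbon module, and $\chi(V)=\pm1$ by Proposition~\ref{prop:ribbons}. By Lemma~\ref{lem:fibers}, it has no cyclic descent map.

Case 2: all $q_i=1$.

Here $\tau$ is the trivial character of $Q$, so it is the only weight of $V$. The vectors fixed by the normal subgroup $Q$ form a nonzero submodule, and hence $V$ is a representation of $W$. By a theorem of Steinberg \cite[Section 5.1]{GP}, the representations $\Lambda^0\hh,\ldots,\Lambda^r\hh$ are irreducible and pairwise nonisomorphic. If $V$ is none of them, Lemma~\ref{lem:weyl} and Theorem~\ref{thm:criterion} give a cyclic descent basis. If $V=\Lambda^k\hh$, then $\chi(V)=(-1)^k$, so $V$ has no cyclic descent map.
\end{proof}

\section{Proof of Theorem~\ref{thm:classical}}\label{sec:classical}

\subsection{Bitableaux}

In this section all $q_i=1$, and $\Phi$ has type $C_n$ with $n\ge2$, $B_n$ with $n\ge3$, or $D_n$ with $n\geq4$. We view $W$ as a group of signed permutations, and write $t_j$ for the sign change in coordinate $j$. For $1\le i\le n-1$, the generator $s_i$ is the transposition $(i\ i+1)$. The two \vocab{ends} $0$ and $n$ have the following images in $W$.
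\[
\begin{array}{c|ccc}
 & C_n & B_n & D_n\\ \hline
s_0 & t_1 & t_1s_1t_1 & t_1s_1t_1\\
s_n & t_n & t_n & t_ns_{n-1}t_n
\end{array}
\]
An end is \vocab{plain} if its image is $t_1$ or $t_n$, and \vocab{forked} otherwise.

Let $\xi$ and $\eta$ be skew shapes with $k$ and $l$ cells, where $k+l=n$. Write $S^\eta(Y)$ for the skew Specht module on a set $Y$ of $l$ letters, and put
\[
V^{\xi,\eta}=\bigoplus_{Y\subseteq[n],\ |Y|=l}S^\xi([n]\setminus Y)\otimes S^\eta(Y).
\]
Permutations act by relabeling. The element $t_j$ acts by $-1$ on the summands with $j\in Y$, and by $1$ on the others. A basis is indexed by the \vocab{standard bitableaux}, which are the fillings of $\xi\sqcup\eta$ by $1,\ldots,n$ that increase along the rows and columns of each shape.

For straight shapes, these are the irreducible representations in types $B$ and $C$, and $\Lambda^l\hh=V^{(k),(1^l)}$. In type $D$ they remain irreducible, with $V^{\xi,\eta}\cong V^{\eta,\xi}$, except that $V^{\xi,\xi}$ splits into two halves. All irreducible representations arise in this way \cite[Sections 5.5--5.6]{GP}.

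Call $(\xi,\eta)$ \vocab{excluded} if $\xi$ is a horizontal strip and $\eta$ is a vertical strip, or if the type is $D$ and this holds with $\xi$ and $\eta$ exchanged. The empty shape counts as a strip of both kinds. A skew Specht module contains the trivial (resp.\ sign) representation exactly when its shape is a horizontal (resp.\ vertical) strip. So $V^{\xi,\eta}$ contains an exterior power of $\hh$ exactly when $(\xi,\eta)$ is excluded. From now on we assume that it is not excluded.

\subsection{The Rule}

Let $T$ be a standard bitableau. Renumbering the entries of each shape in increasing order gives standard tableaux $T_\xi$ and $T_\eta$. The \vocab{word} $x_1\cdots x_n$ of $T$ is a shuffle of the letters $u_1\cdots u_k$ and $v_1\cdots v_l$. We set $x_i=u_j$ if $i$ is the $j$th smallest entry in $\xi$, and $x_i=v_j$ if $i$ is the $j$th smallest entry in $\eta$.

\begin{lem}\label{lem:order}
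There is an explicit total order on the $n$ letters, depending only on $(T_\xi,T_\eta)$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The words $u_1\cdots u_k$ and $v_1\cdots v_l$ have descent sets $\Des(T_\xi)$ and $\Des(T_\eta)$.
\item If $k,l>0$, then $v_1<u_1$, and these two letters are consecutive in the order.
\item If $k,l>0$, then $u_k<v_l$, and in type $D$ these two letters are consecutive in the order.
\end{enumerate}
\end{lem}

\begin{proof}
To a standard tableau $A$ with $m\ge1$ cells we attach a set $Z(A)$ of possible final heights. It is $\{0\}$ if $m=1$. For $m>1$ it is $\{1\}$ if $\Des(A)=\emptyset$, is $\{-1\}$ if $\Des(A)=[m-1]$, and is $\{-1,0,1\}$ otherwise. For each $z\in Z(A)$ there is a sequence of heights $0=h_1,\ldots,h_m=z$ that falls at the descents of $A$ and rises elsewhere. To fix one, make all rises equal and all falls equal, and let the falls total $2$ when both kinds occur.

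If one shape is empty, give the letters the heights for the largest possible $z$, order them by height, and break ties by index. Now suppose $k,l>0$. If $Z(T_\xi)$ and $Z(T_\eta)$ meet, use their largest common element as the final height for both tableaux. Otherwise they are distinct singletons $\{z_\xi\}$ and $\{z_\eta\}$, and we use these. If $z_\xi>z_\eta$, then $\xi$ is a horizontal strip and $\eta$ is a vertical strip, which is excluded. If $z_\xi<z_\eta$, the same holds with the shapes exchanged, which is excluded in type $D$.

This assigns heights to the letters $u_j$ and $v_j$. The letters $u_1$ and $v_1$ have the same height. The height of $u_k$ is at most that of $v_l$, with equality in type $D$. Order the letters by height, and break ties by position in the list
\[
v_1,u_1,\ldots,u_k,v_l,\ldots,v_2\quad\text{if } l\geq2,\qquad\quad
u_k,v_1,u_1,\ldots,u_{k-1}\quad\text{if } l=1.
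\]
(The case $k=l=1$ is excluded.) In either list, $u_1$ directly follows $v_1$ and $v_l$ directly follows $u_k$. This gives (a), (b), and (c).
\end{proof}

\begin{defn}\label{defn:rule}
Define $\cDes(T)\subseteq\{0,\ldots,n\}$ as follows.
\begin{itemize}
\item For $1\le i\le n-1$, let $i\in\cDes(T)$ if and only if $x_i>x_{i+1}$.
\item If the end $0$ is plain, let $0\in\cDes(T)$ if and only if the entry $1$ lies in $\eta$.
\item If the end $0$ is forked, let $\cDes(T)$ contain exactly one of $0,1$ when the entries $1,2$ lie in different shapes, and both or neither otherwise.
\item If the end $n$ is plain, let $n\in\cDes(T)$ if and only if the entry $n$ lies in $\eta$.
\item If the end $n$ is forked, let $\cDes(T)$ contain exactly one of $n-1,n$ when the entries $n-1,n$ lie in different shapes, and both or neither otherwise.
\end{itemize}
\end{defn}

\begin{ex}
Take type $D_4$, with $\xi=(2,1)$ and $\eta=(1)$. Below, a slash separates the rows of $\xi$, and each letter is replaced by its rank in the order.
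\[
\begin{array}{cc|c|c}
\xi&\eta&\text{word}&\cDes\\ \hline
24/3&1&3412&\{0,2\}\\
14/3&2&4312&\{1,2\}\\
14/2&3&4132&\{0,1,3\}\\
13/2&4&4123&\{0,1,4\}
\end{array}
\qquad\qquad
\begin{array}{cc|c|c}
\xi&\eta&\text{word}&\cDes\\ \hline
23/4&1&2341&\{0,3,4\}\\
13/4&2&3241&\{1,3,4\}\\
12/4&3&3421&\{2,3\}\\
12/3&4&3412&\{2,4\}
\end{array}
\]
This collection of sets is invariant under all permutations of the leaves $0,1,3,4$ of the affine Dynkin diagram. That agrees with Lemma~\ref{lem:fibers}, since the representation is invariant under triality.
\end{ex}

\begin{prop}\label{prop:rule}
For all skew shapes $(\xi,\eta)$ that are not excluded, Definition~\ref{defn:rule} gives a cyclic descent map for $V=V^{\xi,\eta}$.
\end{prop}

\begin{proof}
We show that for every $J\subseteq\tI$, including $J=\tI$, exactly $\dim V^J$ bitableaux satisfy $\cDes(T)\cap J=\emptyset$.

Suppose the end $0$ is forked. Consider the involution that exchanges the entries $1$ and $2$ if they lie in different shapes, and fixes $T$ otherwise. It preserves $(T_\xi,T_\eta)$. Since $u_1$ and $v_1$ are consecutive in the order, its only effect on $\cDes(T)$ is to interchange the indices $0$ and $1$. Likewise, conjugation by $t_1$ interchanges $s_0$ and $s_1$ and fixes the other generators. So we may assume that $0\in J$ implies $1\in J$. In the same way, if the end $n$ is forked, we may assume that $n\in J$ implies $n-1\in J$.

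Cut $[n]$ into \vocab{blocks} after each $i\in[n-1]\setminus J$. The image of $W_J$ in $W$ is generated by the permutations of the blocks and by certain sign changes. If $0\in J$, these include all sign changes on the first block when the end is plain, and all even sign changes on it when the end is forked. The same holds for $n$ and the last block. By Young's rule, $\dim V^J$ counts the pairs $(P,P')$ of semistandard tableaux of shapes $\xi,\eta$ whose combined content is the sequence of block sizes, subject to the following \vocab{end conditions}.
\begin{itemize}
\item If $0\in J$ is plain, the first value does not occur in $P'$.
\item If $0\in J$ is forked, the first value does not occur in both $P$ and $P'$.
\item If $n\in J$, the same conditions apply to the last value.
\end{itemize}

Ignore the end conditions for a moment. Replacing each entry of $T$ by the number of its block maps the bitableaux whose words increase on every block to the pairs $(P,P')$, by Lemma~\ref{lem:order}(a). This map is a bijection. Indeed, standardizing $P$ and $P'$ recovers $T_\xi$ and $T_\eta$, and hence the order on the letters. Each block must then consist of a known increasing run of letters $u_j$ and a known increasing run of letters $v_j$, and there is exactly one increasing way to merge them.

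It remains to match the end conditions. Suppose $0\in J$. If the first block meets only one shape, the end condition is equivalent to $0\notin\cDes(T)$ directly from Definition~\ref{defn:rule}; in the forked case we use that $1\in J$. If the first block meets both shapes, the end condition fails, and we must show that $0\in\cDes(T)$. The block contains $u_1$ and $v_1$, which are the smallest letters of their kinds in it. At a plain end, $v_1<u_1$ gives $x_1=v_1$, so $0\in\cDes(T)$. At a forked end, $u_1$ and $v_1$ are consecutive, so $\{x_1,x_2\}=\{u_1,v_1\}$. Since $1\notin\cDes(T)$, we again get $0\in\cDes(T)$. The end $n$ is handled in the same way, using Lemma~\ref{lem:order}(c) and the largest letters of the last block.

This proves the count. The case $J=\tI$ shows that $\cDes$ never takes the value $\emptyset$, because $V$ does not contain $\Lambda^0\hh$. Lemma~\ref{lem:weyl} gives $\chi(V)=0$, so $\cDes$ is non-Escher by Lemma~\ref{lem:fibers}.
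\end{proof}

\subsection{The Split Representations in Type $D$}

Let the type be $D$, and let $\eta$ be a second copy of $\xi$. Let $\kappa$ be the involution of $V=V^{\xi,\eta}$ that exchanges the two tensor factors, and so replaces $Y$ by its complement. It commutes with permutations and anticommutes with each $t_j$. Its eigenspaces $V_+$ and $V_-$ are the two halves of $V$. We divide the bitableaux between them by a sign.

If $T_\xi\neq T_\eta$, give $T$ the sign $+$ when $T_\xi$ precedes $T_\eta$ lexicographically, and $-$ otherwise.

If $T_\xi=T_\eta$, then $u_j$ and $v_j$ have equal heights. In this case we break ties by the list $v_1,u_1,v_2,u_2,\ldots$ instead, so that $v_j<u_j$ are consecutive for every $j$. The proof of Proposition~\ref{prop:rule} is unaffected, since at a forked end it uses only that the two letters are consecutive. Cut $[n]$ after each $i$ for which $1,\ldots,i$ are divided equally between the shapes, and call the pieces \vocab{excursions}. Give $T$ the sign $(-1)^e$, where $e$ is the number of excursions whose first entry lies in $\xi$.

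\begin{prop}\label{prop:split}
The restriction of $\cDes$ to the bitableaux of sign $\pm$ is a cyclic descent map for $V_\pm$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:rule}, it suffices to show that the signed count of the $T$ with $\cDes(T)\cap J=\emptyset$ equals the trace of $\kappa$ on $V^J$. The proof of that proposition counts these $T$ separately for each value of $(T_\xi,T_\eta)$, and the forked end conditions are symmetric in $P$ and $P'$. So the terms with $T_\xi\neq T_\eta$ cancel.

Suppose $T_\xi=T_\eta$. To \vocab{flip} an excursion is to exchange $u_j$ with $v_j$ throughout that part of the word. This preserves the excursions and reverses the sign. The letters $u_j$ and $v_j$ are consecutive in the order, and they are neighbors in the word only if they form an excursion. So a flip changes no comparison between neighboring letters, except that flipping an excursion $\{i,i+1\}$ reverses the comparison at $i$.

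In particular, flipping the first excursion reverses the sign and interchanges the indices $0$ and $1$ in $\cDes(T)$. So interchanging $0$ and $1$ in $J$ negates the signed count. It also negates the trace, because $t_1$ anticommutes with $\kappa$. The same holds for $n-1$ and $n$. Both sides therefore vanish if $J$ contains $\{0,1\}$ or $\{n-1,n\}$, and otherwise we may assume that $J\subseteq[n-1]$.

Now flip the first excursion that is not of the form $\{i,i+1\}$ with $i\in J$. This is a sign-reversing involution on those $T$ with $\cDes(T)\cap J=\emptyset$ that have such an excursion. The remaining $T$ have the word $v_1u_1v_2u_2\cdots$ and the sign $+$, and they correspond exactly to the pairs $(P,P')$ with $P=P'$. Finally, $V^J$ has a basis indexed by the pairs $(P,P')$, made from products of Young subgroup invariants, on which $\kappa$ acts by exchanging $P$ and $P'$. So its trace is also the number of pairs with $P=P'$.
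\end{proof}

Propositions~\ref{prop:rule} and \ref{prop:split}, applied to straight shapes, prove Theorem~\ref{thm:classical}.

\section{Special Cases}\label{sec:special}

\subsection{Skew Tableaux}

Let $W=\cS_n$, and let all $q_i$ equal some $q>1$. Cherednik's skew shape module $V=V^{\lambda/\mu}$ has a basis of weight vectors indexed by $\SYT(\lambda/\mu)$; see \cite{Ram2}. The weight of $T$ sends $\alpha_i^\vee$ to $q^{c(i+1)-c(i)}$, where $c(i)$ is the content of the cell containing $i$. The restriction of $V$ to $H_I$ is the $q$-analogue of the skew Specht module. Hence
\begin{equation}\label{eq:kostka}
\dim V^J=|\{T\in\SYT(\lambda/\mu):\Des(T)\cap J=\emptyset\}|\qquad\text{for } J\subseteq I.
\end{equation}
The action extends to the extended affine Hecke algebra, which contains an element conjugating each $g_i$ to $g_{i+1}$. So $\dim V^J$ is invariant under rotation of $J$.

It follows that any function as in Theorem~\ref{thm:arr} is a cyclic descent map for $V$. Conversely, \eqref{eq:kostka} lets us identify the domain of any cyclic descent map for $V$ with $\SYT(\lambda/\mu)$, so that $\cDes$ extends $\Des$. Lemma~\ref{lem:fibers} then supplies $\phi$.

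\begin{cor}
Theorem~\ref{thm:arr} holds. Moreover, let $\cDes$ be any function as in that theorem, for instance Huang's. Then $V^{\lambda/\mu}$ has a basis $\{b_T\}$ such that, for every $i$ modulo $n$, the $q$-eigenspace of $g_i$ is spanned by the $b_T$ with $i\notin\cDes(T)$. For a straight shape, the same holds for the Specht module of $\cS_n$ and the fixed spaces of $(1\,2),\ldots,(n-1\ n),(n\,1)$.
\end{cor}

\begin{proof}
By (W1), the center acts on $V^{\lambda/\mu}$ by a character. This is its character on $\one$ exactly when the contents of the cells are $n$ consecutive integers, that is, when $\lambda/\mu$ is a connected ribbon. In that case the weights are the $w\tau$ for $w$ in one descent class, so $V^{\lambda/\mu}$ is some $R_D$ and has no cyclic descent map. In every other case, Lemma~\ref{lem:center} and Theorem~\ref{thm:criterion} give a cyclic descent basis. By \eqref{eq:fibers}, it has the same fiber sizes as the given function, so it can be indexed as claimed. For the last statement, use Theorem~\ref{thm:main}(b) and the fact that the exterior powers of $\hh$ are the Specht modules of hook shape.
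\end{proof}

This proof uses neither toric Schur polynomials nor jeu de taquin. The Gromov--Witten invariants that appear as fiber sizes in \cite{ARR} become the dimensions of the subspaces $V[D]$ of Remark~\ref{rem:canonical}.

\subsection{Rectangles}

Let $V$ be the Specht module of a rectangle with at least two rows and two columns. In the Kazhdan--Lusztig basis, the $(-1)$-eigenspace of $s_i$ is spanned by the tableaux with a descent at $i$. So the dual basis is a descent basis of $V^*\cong V$. Rhoades \cite{Rho} proved that the long cycle permutes the basis by promotion, up to a sign. Hence $V^0$ is spanned by the promotions of the tableaux with no descent at $n-1$. For this basis, the rule of Theorem~\ref{thm:criterion} therefore returns Rhoades's cyclic descent sets, whatever order is chosen.

\subsection{Skew Shapes in Other Types}

Let all $q_i$ equal some $q>1$. Ram \cite{Ram1} defined skew shapes for any root system. They index the irreducible modules on which $\cA$ acts diagonalizably. The weights of such a module have multiplicity one and serve as its standard tableaux. For a positive weight $\nu$, put $\Des(\nu)=\{i\in I:\nu(\alpha_i^\vee)<1\}$. In type $A$ this is the usual descent set of a tableau.

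\begin{cor}
Let $V$ be irreducible, with positive weights of multiplicity one. The function $\Des$ on the weights of $V$ extends to a cyclic descent map for $V$ if and only if $V$ is not a connected ribbon module.
\end{cor}

\begin{proof}
Let $J\subseteq I$. We use the description of spherical modules that follows from \cite[Section 2]{Kat}. For an irreducible $H_J\cA$-module $L$ with positive weights, $\dim L^J$ is $1$ if $L$ has a weight $\nu$ with $\Des(\nu)\cap J=\emptyset$, and is $0$ otherwise. The weights of $L$ lie in one $W_J$-orbit, so there is at most one such $\nu$. Summing over the composition factors of $V$ as an $H_J\cA$-module, we find that $\dim V^J$ counts the weights of $V$ with $\Des(\nu)\cap J=\emptyset$. So $\Des$ has the same distribution as $\cDes\cap\, I$ for any cyclic descent map. Now apply Theorem~\ref{thm:main}(a).
\end{proof}

\subsection{Cellini's Cyclic Descents}

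Let all $q_i=1$. For $J\subsetneq\tI$, Steinberg's theorem applied to the components of $W_J$ gives $(\Lambda^k\hh)^J=\Lambda^k(\hh^J)$. This space has dimension $\binom{r-|J|}{k}$. Hence, for $1\le k\le r$, the $k$-element subsets of $\tI$ form a cyclic descent map for $\Lambda^{k-1}\hh\oplus\Lambda^k\hh$. This module has no cyclic descent basis, by Theorem~\ref{thm:criterion} and Lemma~\ref{lem:weyl}, so the two notions differ for reducible modules.

The next identity extends \cite[Theorem 1.2]{ARR} to all types. We write $y^D=\prod_{i\in D}y_i$.

\begin{cor}
Let $V$ range over the irreducible representations of $W$ other than the exterior powers of $\hh$, and let $B_V$ be a cyclic descent basis of $V$. Then
\[
\sum_{w\in W}y^{\cDes(w)}=\sum_V\dim V\sum_{b\in B_V}y^{\cDes(b)}+\sum_{\emptyset\subsetneq D\subsetneq\tI}\binom{r-1}{|D|-1}y^D .
\]
\end{cor}

\begin{proof}
For $J\subsetneq\tI$, the roots $\alpha_j$ with $j\in J$ form a simple system for the image of $W_J$. So $|W|/|W_J|$ elements $w$ satisfy $\cDes(w)\cap J=\emptyset$. The function \eqref{eq:cellini} is also non-Escher, since a positive combination of $\alpha_0,\ldots,\alpha_r$ vanishes. It is thus a cyclic descent map for $\CC W$.

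The module $\CC W$ is the direct sum of $\dim V$ copies of each $V$ and $\binom{r-1}{k-1}$ copies of $\Lambda^{k-1}\hh\oplus\Lambda^k\hh$ for $1\le k\le r$. This gives a second cyclic descent map for $\CC W$. The two have the same fiber sizes by \eqref{eq:fibers}.
\end{proof}

\subsection{Parahoric Fixed Vectors}

Let $G$ be a split, simple, simply connected group over a nonarchimedean local field. Its Iwahori--Hecke algebra is an algebra $H$ with all $q_i>1$. If $\pi$ is an irreducible smooth representation with nonzero Iwahori-fixed vectors, these vectors form an irreducible $H$-module $V$. For $J\subsetneq\tI$, the space $V^J$ is the fixed space of the standard parahoric subgroup of type $J$. The connected ribbon modules correspond to the generalized Steinberg representations \cite{Bor,BW}.

For every other such $\pi$, unitary or not, Theorem~\ref{thm:main} gives one basis of $V$ that contains a basis of every standard parahoric fixed space. The vectors with cyclic descent set $\tI\setminus J$ span a complement in $V^J$ to the sum of the fixed spaces of larger parahoric subgroups. In this language, cyclic descent sets are the levels of new vectors.

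\section{Concluding Remarks and Open Problems}\label{sec:conclusion}

We have answered the existence question in Problem~\ref{prob:main} for every root system, and have constructed the cyclic descent sets in each case. Our construction is combinatorial only for the Weyl groups of types $B$, $C$, and $D$. Elsewhere it relies on linear algebra.

\begin{prob}
Find a type-independent combinatorial rule for the cyclic descents of Ram's standard tableaux.
\end{prob}

For arbitrary positive parameters, Lemma~\ref{lem:center} and Theorem~\ref{thm:criterion} still give a cyclic descent basis for every irreducible module whose central character differs from that of $\one$. This leaves finitely many modules.

\begin{prob}
Determine the irreducible modules with no cyclic descent basis for all positive parameters, for example when some $q_i$ are larger than $1$ and others are smaller.
\end{prob}

Finally, the fiber sizes \eqref{eq:fibers} for Specht modules are Gromov--Witten invariants, and we have shown that their analogues in other types are nonnegative.

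\begin{prob}
Do the fiber sizes for other Weyl groups have an interpretation in enumerative geometry?
\end{prob}

\end{document}
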